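\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of sharp well-posedness for the Zakharov system in dimension $d\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy, Herr and Nakanishi found all Sobolev spaces in which the Zakharov system in dimension $d\ge4$ has a real-analytic local flow. They also proved scattering for small Schr\"odinger data and arbitrary wave data. Both theorems are reproved here, with all boundary cases, from one trilinear estimate and two classical identities. No space-time Fourier multipliers or fractional time derivatives are used, and uniqueness holds without any auxiliary condition.
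\end{abstract}

\maketitle

\section{Introduction}

Langmuir waves in a plasma are described, following Zakharov \cite{Z}, by the system
\begin{equation}\label{eq:Z}
 i\p_tu+\Delta u=vu,\qquad \p_t^2v-\Delta v=\Delta|u|^2 .
\end{equation}
Here $u:\R^{1+d}\to\C$ is the envelope of the electric field and $v:\R^{1+d}\to\R$ is the deviation of the ion density from equilibrium. We take $d\ge4$ and prescribe
\begin{equation}\label{eq:data}
 (u,v,|\nabla|^{-1}\p_tv)(0)=(f,g_0,g_1)\in \mathbf H^{s,\ell}:=H^s(\R^d)\times H^\ell(\R^d)\times H^\ell(\R^d).
\end{equation}

The low regularity theory of this problem began with the use of $X^{s,b}$ spaces by Bourgain and Colliander \cite{BC}. With these spaces, Ginibre, Tsutsumi and Velo \cite{GTV} treated the subcritical part of the strip $\ell\le s\le\ell+1$. Kato and Tsugawa \cite{KaTs} proved small data scattering at the lowest regularity. In $d=4$, Bejenaru, Guo, Herr and Nakanishi \cite{BGHN} covered a large part of the optimal range by normal forms. Candy, Herr and Nakanishi \cite{CHN} then showed that the optimal range in every dimension $d\ge 4$ is
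\begin{equation}\label{eq:range}
 \ell\ge\tfrac d2-2,\qquad 2s-\ell\ge\tfrac d2-1,\qquad \ell-1\le s\le\ell+2,\qquad
 (s,\ell)\ne(\tfrac d2,\tfrac d2-2),\ (\tfrac d2,\tfrac d2+1).
\end{equation}
Their framework underlies the large data theory in $d=4$ \cite{CHN2,CN}, and it was refined for the stochastic system in \cite{SZZ}. The lowest point of \eqref{eq:range}, called the endpoint, is
\[
 (s_0,\ell_0):=(\tfrac{d-3}2,\tfrac{d-4}2).
\]

The purpose of this paper is to give a short proof of the two main theorems of \cite{CHN}. By a solution in $\mathbf H^{s,\ell}$ on an interval $I$, for $(s,\ell)$ as in \eqref{eq:range}, we mean a distributional solution with $(u,v,|\nabla|^{-1}\p_tv)\in C(I;\mathbf H^{s,\ell})$.

\begin{theorem}\label{thm:local}
Let $d\ge4$. Condition \eqref{eq:range} is necessary and sufficient for \eqref{eq:Z}--\eqref{eq:data} to be locally well-posed with a real-analytic flow map. More precisely:
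\begin{enumerate}
\item[(i)] Assume \eqref{eq:range}. Each point of $\mathbf H^{s,\ell}$ has a neighbourhood and a time $T>0$ such that all data in the neighbourhood have a unique solution in $\mathbf H^{s,\ell}$ on $[-T,T]$. The map from the data to $C([-T,T];\mathbf H^{s,\ell})$ is real-analytic. Moreover, any solution in $\mathbf H^{s_0,\ell_0}$ with data in $\mathbf H^{s,\ell}$ is a solution in $\mathbf H^{s,\ell}$ on the same interval.
\item[(ii)] Assume that \eqref{eq:range} fails, and let $t\ne0$. Then the time $t$ flow map for small smooth data has no $C^2$ extension from a neighbourhood of $0$ in $\mathbf H^{s,\ell}$ to $\mathbf H^{s,\ell}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:global}
Let $d\ge4$, assume \eqref{eq:range}, and let $g_0,g_1\in H^\ell$. There is $\epsilon>0$ such that, for each $f\in H^s$ with $\|f\|_{H^{s_0}}\le\epsilon$, the problem \eqref{eq:Z}--\eqref{eq:data} has a unique solution in $\mathbf H^{s,\ell}$ on $\R$. It satisfies $u\in L^2_tW^{s_0,2d/(d-2)}_x$, is a real-analytic function of the data, and scatters in $\mathbf H^{s,\ell}$ as $t\to\pm\infty$.
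\end{theorem}

In \cite{CHN}, uniqueness is asserted under the condition $u\in L^2_{t,loc}W_x^{s_0,2d/(d-2)}$, which is not needed here. (For unconditional uniqueness in $d\le3$, see \cite{MN}.) A remark in \cite{CHN} relaxes the smallness of $f$ to smallness of a product of its Sobolev and Strichartz norms. We do not treat that refinement.

The main difficulty in \eqref{eq:range} is that the iteration spaces which work in the middle of the range fail near its edges. As explained in \cite{CHN}, for $s>\ell+1$ one cannot even expect $\lr{\nabla}^su$ to lie in the endpoint Strichartz space. The remedy there is a family of spaces with modulation cut-offs and fractional time derivatives, whose parameters are tuned to $(s,\ell)$. This requires an endpoint Leibniz rule in time, a gluing lemma for restriction norms, two families of bilinear estimates, and further estimates at the endpoint. None of these is needed below.

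We run a single contraction, at the endpoint and in the wave variable alone. The wave is measured only by $\sup_t\|(v,\p_tv)\|_{H^\ell\times H^{\ell-1}}$. This suffices for an estimate of $\iint vu\bar\phi$ (Theorem \ref{thm:tri}), proved by H\"older's inequality and one integration by parts. By duality it controls both nonlinearities, and regularity then propagates throughout $\ell<s<\ell+1$. The rest of \eqref{eq:range} is reached by applying \emph{the same estimate} to two exact identities.

For $s\ge\ell+1$, let $\cH=-\Delta+v$ and let $\phi$ solve the adjoint equation. Then
\begin{equation}\label{eq:id1}
 \frac{d}{dt}\lr{\cH u,\phi}=\lr{(\p_tv)u,\phi}.
\end{equation}
The trilinear estimate, with $\p_tv$ in place of $v$, bounds $\cH u$ in $H^{s-2}$. Ellipticity then bounds $u$ in $H^s$, so no Strichartz norm above regularity $\ell+1$ is required. For $\ell\ge s$, we use the local conservation of mass and momentum in the form
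\begin{equation}\label{eq:id2}
 (\p_t^2+\Delta^2)|u|^2=4\sum_{j,k}\p_j\p_k(\p_ju\,\p_k\bar u)+2\nabla\cdot(|u|^2\nabla v).
\end{equation}
It shows that $v-(1-\Delta)^{-1}|u|^2$ solves a wave equation whose source allows one more derivative.

Several ingredients come from earlier work. The integration by parts is a crude form of the normal form of Guo and Nakanishi \cite{GN1}, see also \cite{BGHN}, with $\Delta^{-1}$ in place of the resonance multiplier. The norm $X^s$ below is a Besov version of the simplest norm in \cite[Section 6]{CHN}. Splitting a wave into a small part and a decaying part is due to \cite[Lemma 4.1]{BGHN}. Treating a large wave as a potential is due to \cite{GN2,CHN}. Raising the two regularities in turn, and the test data for Theorem \ref{thm:local}(ii), are adapted from \cite{CHN}. Identity \eqref{eq:id1} is a weak form of the device of differentiating the equation in time, used by Kato \cite{K} and Yajima \cite{Y}, and for \eqref{eq:Z} by Ozawa and Tsutsumi \cite{OT}. Identity \eqref{eq:id2} is the local form of the virial identity \cite{G}. A different physical space approach, for $d=2,3$, is given in \cite{HTZ}. What we add is the observation that these two identities reduce the whole range \eqref{eq:range} to one elementary estimate.

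Besides basic facts about Sobolev spaces, the proof uses three outside results: the endpoint Strichartz estimate, the decay of smooth free waves, and the analytic implicit function theorem.

\subsection{Outline of the paper}
Section \ref{sec:pre} introduces the function spaces and two product estimates. Section \ref{sec:bil} proves the trilinear estimate and deduces the bilinear ones. Section \ref{sec:wp} solves the Schr\"odinger equation with a wave potential, and then the Zakharov system at the endpoint. Section \ref{sec:pers} propagates regularity, and Section \ref{sec:main} completes the proofs of Theorems \ref{thm:local} and \ref{thm:global}.

\section{Notation and preliminaries}\label{sec:pre}

With $V=v-i|\nabla|^{-1}\p_tv$, $g=g_0-ig_1$ and $\cL=i\p_t+\Delta$, the problem becomes
\begin{equation}\label{eq:Z1}
 \cL u=(\Re V)u,\qquad (i\p_t+|\nabla|)V=-|\nabla||u|^2,\qquad (u,V)(0)=(f,g)\in H^s\times H^\ell .
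\end{equation}
Since $s_0,\ell_0\ge0$, the products make sense for $(u,V)\in C(I;H^{s_0}\times H^{\ell_0})$, and \eqref{eq:Z1} is equivalent to its Duhamel form. We write $\lr{f,h}=\int f\bar h\,dx$ and
\[
 \ka=\tfrac d2-1\ge1,\qquad 2^*=\tfrac{2d}{d-2},\qquad 2_*=\tfrac{2d}{d+2}.
\]
Thus $\ell_0=\ka-1$, $s_0=\ka-\frac12$ and $\frac12+\frac1{2^*}+\frac1d=1$.

\subsection{Fourier multipliers}
The letters $\la,\mu,\nu,\Lambda$ denote elements of $\{1,2,4,\dots\}$. Let $f=\sum_\la f_\la$ be the inhomogeneous Littlewood--Paley decomposition in $x$, with real radial symbols. We write $f_{\le\Lambda}=\sum_{\la\le\Lambda}f_\la$ and $f_{>\Lambda}=f-f_{\le\Lambda}$. A function is \emph{band-limited} if its spatial Fourier transform is supported in a ball independent of $t$. By Bernstein's inequality and $2^*\le d$,
\begin{equation}\label{eq:bern}
 \|f_\mu\|_{L^\infty}\lesssim\mu^{\ka}\|f_\mu\|_{L^{2^*}},\qquad
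 \|f_\mu\|_{L^d}\lesssim\mu^{\ka-1}\|f_\mu\|_{L^{2^*}},\qquad
 \|f_\mu\|_{L^{2^*}}\lesssim\mu\|f_\mu\|_{L^2}.
\end{equation}
For band-limited $h$ and all $\sigma\in\R$, the Leibniz rule, interpolation and duality give
\begin{equation}\label{eq:mult}
 \|hf\|_{H^\sigma}\le C\|h\|_{L^\infty}\|f\|_{H^\sigma},
\end{equation}
where $C$ depends on $\sigma$ and the Fourier support of $h$.

\subsection{Function spaces}
All spaces are over $\R\times\R^d$. Define
\[
 E^s=\{u: e^{-it\Delta}u\in C([-\infty,\infty];H^s)\},\qquad
 Y^\ell=\{V: e^{-it|\nabla|}V\in C([-\infty,\infty];H^\ell)\}.
\]
These are closed subspaces of $L^\infty_tH^s$ and $L^\infty_tH^\ell$. Membership in them expresses both continuity and scattering.

Let $\|f\|_{B^s_p}^2=\sum_\la\la^{2s}\|f_\la\|_{L^p}^2$. The space $X^s$ consists of those $u\in E^s$ for which
\[
 \|u\|_{X^s}=\|u\|_{L^\infty_tH^s}+\|u\|_{L^2_tB^s_{2^*}}+\|\cL u\|_{L^2_tH^{s-1}}
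\]
is finite, and $X^\infty=\bigcap_sX^s$. If $u\in X^s$, then $u_{\le\Lambda}\in X^\infty$ and $u_{\le\Lambda}\to u$ in $X^s$. Since $H^{s-1}\subset B^{s-2}_{2^*}$,
\begin{equation}\label{eq:dt}
 \|\p_tu\|_{L^2_tB^{s-2}_{2^*}}\lesssim\|u\|_{X^s}.
\end{equation}

Potentials are allowed to be complex-valued, and are measured by
\[
 \|v\|_{W^\ell}=\|v\|_{L^\infty_tH^\ell}+\|\p_tv\|_{L^\infty_tH^{\ell-1}}.
\]
Call $v$ \emph{regular} if it is band-limited, has finite norm, and belongs to $L^1_tL^\infty_x$. The Banach space $W^\ell$ is the closure of the regular potentials in this norm. If $v\in W^\ell$, then $v_{\le\Lambda}\in W^k$ for all $k$, and $v_{\le\Lambda}\to v$ in $W^\ell$.

Finally, let $Y_0^\ell$ be the closed real subspace of those $V\in Y^\ell$ with
\begin{equation}\label{eq:constraint}
 \p_t\Re V=-|\nabla|\Im V .
\end{equation}
This identity says exactly that $(i\p_t+|\nabla|)V$ is real-valued.

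\begin{lemma}[Waves are potentials]\label{lem:pot}
The map $V\mapsto\Re V$ is bounded from $Y^\ell_0$ to $W^\ell$.
\end{lemma}

\begin{proof}
The norm bound follows from \eqref{eq:constraint}, so we only need to approximate $\Re V$. Let $\epsilon>0$. Choose $R>0$ and free waves $V_\pm=e^{it|\nabla|}h_\pm$, with $\hat h_\pm\in C_c^\infty(\R^d\setminus\{0\})$, such that $\|(V-V_\pm)(t)\|_{H^\ell}\le\epsilon$ for $\pm t\ge R$. By stationary phase, $\|V_\pm(t)\|_{L^\infty}\lesssim\lr{t}^{-(d-1)/2}$, which is integrable. Choose $\Lambda$ with $\|V_{>\Lambda}\|_{Y^\ell}\le\epsilon$.

Take a partition of unity $1=\chi_-+\chi_0+\chi_+$ on $\R$ with $|\chi_j'|\le2$, where $\chi_0$ has compact support and $\chi_\pm$ is supported in $\pm t\ge R$. Then $\Re(\chi_-V_-+\chi_0V_{\le\Lambda}+\chi_+V_+)$ is regular. It is within $O(\epsilon)$ of $\Re V$ in $W^\ell$, because $V-V_\pm$ and $V_{>\Lambda}$ satisfy \eqref{eq:constraint}.
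\end{proof}

\subsection{Duhamel formulae and energy inequalities}
Set
\[
 \cI_{t_0}F(t)=-i\int_{t_0}^te^{i(t-t')\Delta}F(t')\,dt',\qquad
 \cJ G(t)=-i\int_0^te^{i(t-t')|\nabla|}G(t')\,dt'.
\]
The endpoint Strichartz estimate \cite{KT} bounds the $L^\infty_tL^2_x\cap L^2_tL^{2^*}_x$ norm of $e^{it\Delta}f+\cI_{t_0}F$ by $\|f\|_{L^2}+\|F\|_{L^1_tL^2_x+L^2_tL^{2_*}_x}$. Apply it to each dyadic piece, and use $B^s_{2_*}\subset H^{s-1}$. This gives, uniformly in $t_0$,
\begin{equation}\label{eq:str}
 \|e^{it\Delta}f\|_{X^s}\lesssim\|f\|_{H^s},\qquad
 \|\cI_{t_0}F\|_{X^s}\lesssim\|F\|_{L^2_tB^s_{2_*}},\qquad
 \|\cI_{t_0}F\|_{X^s}\lesssim\|F\|_{L^1_tH^s}+\|F\|_{L^2_tH^{s-1}}.
\end{equation}
Membership in $E^s$ follows by approximating $F$ by band-limited functions with compact support in time. Likewise, $\cJ$ is bounded from $L^1_tH^\ell$ to $Y^\ell$.

\subsection{Product estimates}
All dyadic summations are instances of the following lemma.

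\begin{lemma}\label{lem:sum}
Suppose that $a+b\ge0$ and $a+b+c\ge\gamma$, and that at least one of these inequalities is strict. Then for non-negative sequences,
\[
 \sum_{\mu\lesssim\la\approx\nu}\mu^{\gamma-c}\la^{-a-b}x_\nu y_\la z_\mu\lesssim\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
If $a+b>0$, the weight is at most $(\mu/\la)^{a+b}$. If $a+b=0$, it is a negative power of $\mu$. In both cases its sum over $\mu\lesssim\la$ is bounded. Use $z_\mu\le\|z\|_{\ell^2}$ and the Cauchy--Schwarz inequality.
\end{proof}

Call $(a,b,c)$ \emph{$\gamma$-admissible} if the sums $a+b$, $a+c$, $b+c$ are non-negative, $a+b+c\ge\gamma$, and the three pairwise sums are positive in the case $a+b+c=\gamma$. Then
\begin{align}
 \Big|\int f_1f_2f_3\Big|&\lesssim\|f_1\|_{H^a}\|f_2\|_{H^b}\|f_3\|_{H^c}&&\text{if $(a,b,c)$ is $\tfrac d2$-admissible},\label{eq:P1}\\
 \Big|\int f_1f_2f_3\Big|&\lesssim\|f_1\|_{H^a}\|f_2\|_{H^b}\|f_3\|_{B^c_{2^*}}&&\text{if $(a,b,c)$ is $\ka$-admissible}.\label{eq:P2}
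\end{align}
Indeed, after a dyadic decomposition the two highest frequencies are comparable. H\"older's inequality, with \eqref{eq:bern} applied to the factor of lowest frequency $\mu$, costs $\mu^{d/2}$ in the first case and $\mu^\ka$ in the second. Now apply Lemma \ref{lem:sum}. Products at negative regularity are defined by continuous extension.

\section{Bilinear estimates for the two nonlinearities}\label{sec:bil}

Call $(a,b,c)$ \emph{good} if it is $\ka$-admissible, except that $b+c=0$ is always allowed. That is,
\[
 a+b,\ a+c,\ b+c\ge0,\qquad a+b+c\ge\ka,\qquad\text{and}\qquad a+b,\ a+c>0\ \text{ if }a+b+c=\ka.
\]

\begin{theorem}[Trilinear estimate]\label{thm:tri}
Let $(a,b,c)$ be good. For all $u,\phi\in X^\infty$, all $v$ with $\|v\|_{W^{a-1}}<\infty$, and all bounded intervals $I$,
\[
 \Big|\int_I\int vu\bar\phi\,dx\,dt\Big|\lesssim\|v\|_{W^{a-1}}\|u\|_{X^b}\|\phi\|_{X^c},
\]
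with a constant independent of $I$.
\end{theorem}

\begin{proof}
We may assume that $u$ and $\phi$ are band-limited. Decompose them into pieces $u_\la$ and $\phi_\mu$.

\textbf{Case 1: $\la\approx\mu$.} Only the frequencies $\lesssim\la$ of $v$ contribute. Since $b+c\ge\max\{0,\ka-a\}$, the Sobolev embedding gives
\[
 \|v_{\lesssim\la}\|_{L^{d/2}}\lesssim\|v_{\lesssim\la}\|_{H^{\ka-1}}\lesssim\la^{b+c}\|v\|_{H^{a-1}}.
\]
By H\"older and Cauchy--Schwarz, these terms contribute $\lesssim\|v\|_{L^\infty_tH^{a-1}}\|u\|_{L^2_tB^b_{2^*}}\|\phi\|_{L^2_tB^c_{2^*}}$.

\textbf{Case 2: $\la\gg\mu$.} Only the pieces $v_\nu$ with $\nu\approx\la$ contribute. Put $w=\Delta^{-1}u_\la$, so that $u_\la=\cL w-i\p_tw$. Integrating by parts in time,
\begin{equation}\label{eq:ibp}
 \int_I\int v_\nu u_\la\bar\phi_\mu
 =\int_I\int\Big(v_\nu(\cL w)\bar\phi_\mu+i(\p_tv_\nu)w\bar\phi_\mu+iv_\nu w\,\p_t\bar\phi_\mu\Big)
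 -i\Big[\int v_\nu w\bar\phi_\mu\Big]_{\p I}.
\end{equation}
At each time set
\begin{align*}
 x_\nu&=\nu^{a-1}\|v_\nu\|_{L^2}+\nu^{a-2}\|\p_tv_\nu\|_{L^2},\\
 y_\la&=\la^b\|u_\la\|_{L^{2^*}}+\la^{b-1}\|\cL u_\la\|_{L^2},\\
 z_\mu&=\mu^c\|\phi_\mu\|_{L^{2^*}}+\mu^{c-2}\|\p_t\phi_\mu\|_{L^{2^*}}.
\end{align*}
Estimate the first term in the round bracket in $L^2\times L^2\times L^\infty$, and the other two in $L^2\times L^{2^*}\times L^d$. By \eqref{eq:bern}, the spatial integral of the bracket is
\[
 \lesssim\la^{-2}\big(\la\mu^\ka+\la\mu^{\ka-1}+\mu^{\ka+1}\big)\la^{1-a-b}\mu^{-c}\,x_\nu y_\la z_\mu
 \lesssim\mu^{\ka-c}\la^{-a-b}x_\nu y_\la z_\mu .
\]
Sum by Lemma \ref{lem:sum} and integrate in time. The result is $\lesssim\|x\|_{L^\infty_t\ell^2}\|y\|_{L^2_t\ell^2}\|z\|_{L^2_t\ell^2}$, which is acceptable by \eqref{eq:dt}. The boundary term in \eqref{eq:ibp} is
\[
 \lesssim\la^{-2}\mu^{\ka+1}\|v_\nu\|_{L^2}\|u_\la\|_{L^2}\|\phi_\mu\|_{L^2}
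 \lesssim\mu^{\ka-c}\la^{-a-b}x_\nu\big(\la^b\|u_\la\|_{L^2}\big)\big(\mu^c\|\phi_\mu\|_{L^2}\big),
\]
and Lemma \ref{lem:sum} applies again.

\textbf{Case 3: $\la\ll\mu$.} Take complex conjugates and apply Case 2, with $b$ and $c$ exchanged.
\end{proof}

\begin{corollary}[Schr\"odinger nonlinearity]\label{cor:S}
Assume that
\begin{equation}\label{eq:lin}
 \ell\ge\ell_0,\qquad -\ell\le\sigma\le\ell+1,\qquad\text{and}\qquad -\ell<\sigma<\ell+1\ \text{ if }\ell=\ell_0.
\end{equation}
For $v\in W^\ell$ and $u\in X^\sigma$, and uniformly in $t_0\in\R$ and in intervals $I\subset\R$,
\[
 \|\cI_{t_0}(\one_Ivu)\|_{X^\sigma}\lesssim\|v\|_{W^\ell}\|u\|_{X^\sigma}.
\]
\end{corollary}

\begin{proof}
Let $F=\one_Ivu$. The triple $(\ell,1-\sigma,\sigma)$ is $\ka$-admissible, so \eqref{eq:P2} gives the required bound for $\cL\cI_{t_0}F=F$ in $L^2_tH^{\sigma-1}$. By density we may now take $v$ and $u$ band-limited. Then $F\in L^2_tB^\sigma_{2_*}$, so $\cI_{t_0}F\in X^\sigma$.

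The other two parts of the norm are bounded by duality. For $t_1\in\R$ and band-limited $h$ and $G$,
\[
 \lr{\cI_{t_0}F(t_1),h}=-i\int_{t_0}^{t_1}\lr{F,e^{i(t-t_1)\Delta}h}\,dt,\qquad
 \int_{t_0}^{t_1}\lr{\cI_{t_0}F,G}\,dt=\int_{t_0}^{t_1}\lr{F,\cI_{t_1}G}\,dt .
\]
By \eqref{eq:str}, the test functions on the right are bounded in $X^{-\sigma}$ by $\|h\|_{H^{-\sigma}}$ and $\|G\|_{L^2_tB^{-\sigma}_{2_*}}$, respectively. Apply Theorem \ref{thm:tri} with the good triple $(\ell+1,\sigma,-\sigma)$.
\end{proof}

Define the symmetric real-bilinear map $Q(u,\phi)=-|\nabla|\cJ\big(\Re(u\bar\phi)\big)$.

\begin{corollary}[Wave nonlinearity]\label{cor:W}
If $(-\ell,b,c)$ is good, then for $u\in X^b$ and $\phi\in X^c$,
\[
 \|\cJ(u\bar\phi)\|_{Y^{\ell+1}}\lesssim\|u\|_{X^b}\|\phi\|_{X^c}.
\]
In particular, $Q$ is bounded from $X^b\times X^c$ to $Y^\ell_0$.
\end{corollary}

\begin{proof}
By density, take $u$ and $\phi$ band-limited. Then $u\bar\phi\in L^1_tL^{d/(d-2)}_x$, so $u\bar\phi\in L^1_tH^{\ell+1}$ by Bernstein's inequality, and $\cJ(u\bar\phi)\in Y^{\ell+1}$. For $h\in H^{-\ell-1}$ let $\psi=e^{it|\nabla|}h$. Then $\|\bar\psi\|_{W^{-\ell-1}}\lesssim\|h\|_{H^{-\ell-1}}$ and
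\[
 \lr{\cJ(u\bar\phi)(t),\psi(t)}=-i\int_0^t\int\bar\psi u\bar\phi\,dx\,dt'.
\]
Apply Theorem \ref{thm:tri}. The constraint \eqref{eq:constraint} holds for $Q(u,\phi)$ because its source is real.
\end{proof}

\section{Well-posedness results}\label{sec:wp}

\subsection{The Schr\"odinger equation with a wave potential}
The potential in this subsection may be arbitrarily large.

\begin{theorem}\label{thm:model}
Assume \eqref{eq:lin}. For $v\in W^\ell$, $f\in H^\sigma$ and $t_0\in\R$, the problem
\[
 \cL u=vu,\qquad u(t_0)=f
\]
has a unique solution $u\in X^\sigma$. It satisfies $\|u\|_{X^\sigma}\le C\|f\|_{H^\sigma}$, where $C$ is independent of $t_0$ and locally bounded in $v$. The map $(v,f)\mapsto u$ is holomorphic from $W^\ell\times H^\sigma$ to $X^\sigma$.
\end{theorem}

\begin{proof}
Let $Au=\cI_{t_0}(vu)$. We must invert $1-A$ on $X^\sigma$. Write $v=v'+v''$, with $v'$ small in $W^\ell$ and $v''$ regular. The function $m(t)=\|v''(t)\|_{L^\infty}$ belongs to $L^1\cap L^2$. By Corollary \ref{cor:S}, \eqref{eq:mult} and \eqref{eq:str}, for every interval $I$,
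\[
 \|\cI_{t_0}(\one_Ivu)\|_{X^\sigma}\le\big(\tfrac14+C\|m\|_{L^1\cap L^2(I)}\big)\|u\|_{X^\sigma}.
\]
Hence we can partition $\R$ into intervals $I_1,\dots,I_N$ such that each operator $A_ju=\cI_{t_0}(\one_{I_j}vu)$ has norm at most $\frac12$. We make $t_0$ one of the dividing points and list the intervals by increasing distance from $t_0$. The number $N$ is bounded independently of $t_0$.

If $j<k$, then $A_ku$ vanishes on $I_j$, so $A_jA_k=0$. Therefore
\[
 1-A=(1-A_1)(1-A_2)\cdots(1-A_N),
\]
and $1-A$ has an inverse of norm at most $2^N$. Since $A$ depends linearly and boundedly on $v$, the remaining claims follow from the Neumann series.
\end{proof}

For $t_0=0$ we denote the solution by $U_vf$. By uniqueness it does not depend on the choice of $(\sigma,\ell)$. If $v\in W^\ell$ and $f\in H^\sigma$ are band-limited, then $U_vf\in X^\infty$.

\begin{lemma}\label{lem:uniq}
Let $v\in W^{\ell_0}$ and let $I\ni0$ be a compact interval. If $u\in C(I;H^{s_0})$ solves $\cL u=vu$ with $u(0)=f$, then $u=U_vf$ on $I$.
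\end{lemma}

\begin{proof}
Put $w=u-U_vf$. Given $t_1\in I$ and $h\in H^{s_0}$, let $\phi\in X^{s_0}$ solve $\cL\phi=\bar v\phi$ with $\phi(t_1)=h$. Then
\[
 i\lr{w_{\le\Lambda}(t_1),h}=\int_0^{t_1}\int\big(vw\bar\phi_{\le\Lambda}-vw_{\le\Lambda}\bar\phi\big)\,dx\,dt .
\]
The triple $(\ell_0,s_0,s_0)$ is $\ka$-admissible, as $3\ka-2\ge\ka$. By \eqref{eq:P2}, the right-hand side tends to $0$ as $\Lambda\to\infty$. Thus $w(t_1)=0$.
\end{proof}

\subsection{Local and global results at the endpoint}
For a closed interval $I\ni0$, let $\Pi_IV$ be the function that equals $V$ on $I$ and continues it by free waves outside $I$. Then $\Pi_I$ has norm one on $Y^\ell$, preserves $Y^\ell_0$, and satisfies $\Pi_I\cJ G=\cJ(\one_IG)$. Consider, for $V\in Y_0^{\ell_0}$, the equation
\begin{equation}\label{eq:fp}
 V=e^{it|\nabla|}g+\Pi_IQ(u,u),\qquad u=U_{\Re V}f .
\end{equation}
A solution of \eqref{eq:fp} solves \eqref{eq:Z1} on $I$. Conversely, let $(u,V)\in C(I;H^{s_0}\times H^{\ell_0})$ solve \eqref{eq:Z1} on a compact interval $I$. Then $\Pi_IV$ belongs to $Y_0^{\ell_0}$, and it solves \eqref{eq:fp} by Lemmas \ref{lem:pot} and \ref{lem:uniq}.

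\begin{theorem}\label{thm:end}
Let $(f_*,g_*)\in H^{s_0}\times H^{\ell_0}$. There are $T>0$ and an open neighbourhood $\cO$ of $(f_*,g_*)$ such that \eqref{eq:fp}, with $I=[-T,T]$, has a solution $V\in Y_0^{\ell_0}$ depending real-analytically on $(f,g)\in\cO$. If $f_*=0$, one may take $I=\R$. Moreover, on any interval $I\ni0$, \eqref{eq:Z1} has at most one solution in $C(I;H^{s_0}\times H^{\ell_0})$.
\end{theorem}

\begin{proof}
The triple $(-\ell_0,s_0,s_0)$ is good. By Lemma \ref{lem:pot}, Theorem \ref{thm:model} and Corollary \ref{cor:W}, the map
\[
 F(V,f)=Q(U_{\Re V}f,U_{\Re V}f)
\]
is real-analytic from $Y_0^{\ell_0}\times H^{s_0}$ to $Y_0^{\ell_0}$. Put $V_*=e^{it|\nabla|}g_*$ and $u_*=U_{\Re V_*}f_*$. We claim that
\begin{equation}\label{eq:small}
 \|\Pi_IQ(u_*,\cdot)\|_{X^{s_0}\to Y^{\ell_0}}\to0\qquad\text{as }|I|\to0 .
\end{equation}
By Corollary \ref{cor:W} and density, it suffices to prove this for a band-limited function $u_*\in X^{s_0}$. In that case \eqref{eq:mult}, and Corollary \ref{cor:W} with the good triple $(-s_0,d,s_0)$, give
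\[
 \|\Pi_IQ(u_*,\phi)\|_{Y^{s_0-1}}\le C|I|\,\|\phi\|_{X^{s_0}},\qquad
 \|\Pi_IQ(u_*,\phi)\|_{Y^{s_0}}\le C\|\phi\|_{X^{s_0}} .
\]
Since $\ell_0=s_0-\frac12$, interpolation proves \eqref{eq:small}.

Choose $r>0$ such that $\|D_VF(V,f)-D_VF(V_*,f_*)\|\le\frac14$ whenever $\|V-V_*\|\le r$ and $\|f-f_*\|\le r$. We have $F(V_*,f_*)=Q(u_*,u_*)$ and $D_VF(V_*,f_*)V'=2Q(u_*,u')$, where $u'\in X^{s_0}$ depends linearly and boundedly on $V'$. So \eqref{eq:small} yields $T>0$ such that
\[
 \|\Pi_IF(V_*,f_*)\|\le\tfrac r8,\qquad\|\Pi_ID_VF(V_*,f_*)\|\le\tfrac14\qquad\text{for all }I\subset[-T,T].
\]
If $f_*=0$, both quantities vanish, even for $I=\R$.

Let $\cO$ be the set on which $\|f-f_*\|<r$ and $\|g-g_*\|+\|F(V_*,f)-F(V_*,f_*)\|<\frac r8$. For $(f,g)\in\cO$, the map $V\mapsto e^{it|\nabla|}g+\Pi_IF(V,f)$ has Lipschitz constant $\frac12$ on the ball $\|V-V_*\|\le r$, and it moves $V_*$ by at most $\frac r4$. It therefore has a unique fixed point in this ball, and the fixed point lies in the interior. The analytic implicit function theorem \cite[Theorem 15.3]{D} says that a real-analytic equation in Banach spaces, with invertible derivative in the unknown, locally defines a real-analytic function of the parameters. It applies here because $\|\Pi_ID_VF\|\le\frac12$.

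Finally, take any solution with data $(f_*,g_*)$ that is continuous in $H^{s_0}\times H^{\ell_0}$. If $I\ni0$ is a short compact interval in its domain, then $\|\Pi_IV-V_*\|\le r$ by continuity. So $\Pi_IV$ is the fixed point just found, and it determines $u$ on $I$ by Lemma \ref{lem:uniq}. By time translation, the set of times at which two solutions agree is relatively open. It is also closed, which proves uniqueness.
\end{proof}

\section{Persistence of regularity}\label{sec:pers}

\begin{theorem}\label{thm:pers}
Assume \eqref{eq:range}. Let $V\in Y_0^{\ell_0}$ solve \eqref{eq:fp} for a closed interval $I\ni0$ and data $(f,g)\in H^s\times H^\ell$. Then $(u,V)\in E^s\times Y^\ell$. If $V\in Y_0^{\ell_0}$ depends real-analytically on $(f,g)$ in an open subset of $H^s\times H^\ell$, then so does $(u,V)\in E^s\times Y^\ell$.
\end{theorem}

Subsections \ref{sub:S} and \ref{sub:W} contain the estimates for $s\ge\ell+1$ and for $\ell\ge s$, respectively. Both concern only the linear flow $U_v$. The theorem is proved in Subsection \ref{sub:pers}.

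\subsection{Improving Schr\"odinger regularity}\label{sub:S}
Let $\ell\ge\ell_0$. Fix $\delta=0$ if $\ell>\ell_0$, and any $\delta\in(0,\frac14]$ if $\ell=\ell_0$. Let $Z$ be the Banach space of those $v\in W^\ell$ for which
\[
 \|v\|_Z=\|v\|_{W^\ell}+\|\p_t^2v\|_{L^\infty_tH^{\ell-2-2\delta}}
\]
is finite and $\|v_{>\Lambda}\|_Z\to0$ as $\Lambda\to\infty$.

\begin{proposition}\label{prop:S}
If $\ell+1\le s\le\ell+2-3\delta$, then $(v,f)\mapsto U_vf$ is holomorphic from $Z\times H^s$ to $E^s$.
\end{proposition}

\begin{proof}
Put $r=\ell+2-3\delta$ and $\sigma=\ell+1-\delta$. Both $\sigma$ and $2-r$ satisfy \eqref{eq:lin}. We first prove that, for $v$ in a small neighbourhood of any given point of $Z$,
\begin{equation}\label{eq:top}
 \|U_vf\|_{L^\infty_tH^r}\lesssim\|f\|_{H^r}.
\end{equation}
By Theorem \ref{thm:model} and Fatou's lemma, we may assume that $v$ and $f$ are band-limited.

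Let $u=U_vf\in X^\infty$ and $\cH(t)=-\Delta+v(t)$. Given $t_1\in\R$ and a band-limited $h\in L^2$, let $\phi\in X^\infty$ solve $\cL\phi=\bar v\phi$ with $\phi(t_1)=h$. Since $i\p_tu=\cH u$ and $i\p_t\phi=\cH^*\phi$, identity \eqref{eq:id1} holds. Thus
\begin{equation}\label{eq:kato}
 \lr{\cH(t_1)u(t_1),h}=\lr{\cH(0)f,\phi(0)}+\int_0^{t_1}\int(\p_tv)u\bar\phi\,dx\,dt .
\end{equation}
Theorem \ref{thm:model} gives $\|u\|_{X^\sigma}\lesssim\|f\|_{H^r}$ and $\|\phi\|_{X^{2-r}}\lesssim\|h\|_{H^{2-r}}$. The triple $(a,b,c)=(\ell-2\delta,\sigma,2-r)$ is good, because
\[
 a+b=2\ell+1-3\delta>0,\qquad a+c=\delta,\qquad b+c=1+2\delta,\qquad a+b+c=\ell+1 .
\]
Also $\|\p_tv\|_{W^{a-1}}\le\|v\|_Z$. So Theorem \ref{thm:tri} bounds the integral in \eqref{eq:kato} by a constant times $\|f\|_{H^r}\|h\|_{H^{2-r}}$.

Next, the triple $(\ell,r,2-r)$ is $\frac d2$-admissible, so \eqref{eq:P1} gives
\begin{equation}\label{eq:ell}
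 \|w_1w_2\|_{H^{r-2}}\le C_0\|w_1\|_{H^\ell}\|w_2\|_{H^r}.
\end{equation}
This bounds $\cH(0)f$ in $H^{r-2}$, and \eqref{eq:kato} yields $\|\cH u\|_{L^\infty_tH^{r-2}}\lesssim\|f\|_{H^r}$. If the neighbourhood is small, there is a single $\Lambda$ with $C_0\|v_{>\Lambda}\|_{L^\infty_tH^\ell}\le\frac12$ for all $v$ in it. Write
\[
 (1-\Delta)u=\cH u+u-v_{\le\Lambda}u-v_{>\Lambda}u .
\]
By \eqref{eq:mult} and \eqref{eq:ell}, at each time,
\[
 \|u\|_{H^r}\le\|\cH u\|_{H^{r-2}}+C\|u\|_{H^{r-2}}+\tfrac12\|u\|_{H^r}.
\]
Since $r-2\le\sigma$, this proves \eqref{eq:top}.

The linear map $f\mapsto U_vf(t)$ is now bounded on $H^\sigma$ and on $H^r$, hence on $H^s$ by interpolation. So $\Psi(v,f)=U_vf$, defined on $Z\times H^s$, is holomorphic with values in $L^\infty_tH^\sigma$ and locally bounded with values in $L^\infty_tH^s$. The homogeneous terms of its Taylor series at a point $z_*$ are
\[
 \Psi_k(z)=\frac1{2\pi}\int_0^{2\pi}\Psi(z_*+e^{i\theta}z)e^{-ik\theta}\,d\theta .
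\]
On a small ball they are bounded in $L^\infty_tH^s$, uniformly in $k$. The series therefore converges in $L^\infty_tH^s$ on any smaller ball, and $\Psi$ is holomorphic with values in $L^\infty_tH^s$. It maps the dense set of band-limited pairs into the closed subspace $E^s$, so all its values lie in $E^s$.
\end{proof}

\subsection{Improving wave regularity}\label{sub:W}
Let $(s,\ell)$ satisfy \eqref{eq:range} and $\ell\ge s$. Set
\begin{equation}\label{eq:m}
 \eta=\tfrac14(s+1-\ell)\in[0,\tfrac14],\qquad m=s-2\eta .
\end{equation}
From $2s-\ell\ge\ka$ we get $s\ge\ka\ge1$, and $s=\ka$ forces $\eta=\frac14$. Hence $s+\eta>\ka$. It follows that $(-m,s,s)$ is good, and that \eqref{eq:lin} holds with $(s,m)$ in place of $(\sigma,\ell)$.

\begin{proposition}\label{prop:W}
The map $(v,f)\mapsto Q(U_vf,U_vf)$, defined for real-valued $v\in W^m$ and $f\in H^s$, is real-analytic with values in $Y^\ell$.
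\end{proposition}

\begin{proof}
First let $v$ and $f$ be band-limited, so that $u=U_vf\in X^\infty$. Put $\rho=|u|^2$ and $\mathbf p=\Im(\bar u\nabla u)$. Since $v$ is real, the equation $\cL u=vu$ gives
\[
 \p_t\rho=-2\nabla\cdot\mathbf p,\qquad
 \p_t\mathbf p_k=\tfrac12\p_k\Delta\rho-2\sum_j\p_j\Re(\p_ju\,\p_k\bar u)-\rho\,\p_kv .
\]
These imply \eqref{eq:id2}. Denote the right-hand side of \eqref{eq:id2} by $R$, and set
\[
 K=(1-\Delta)^{-1},\qquad
 \Theta=K\big(\rho-i|\nabla|^{-1}\p_t\rho\big)=K\big(\rho+2i|\nabla|^{-1}\nabla\cdot\mathbf p\big).
\]
Using $K(-\Delta^2-\Delta)=\Delta-2K\Delta$, we find
\[
 (i\p_t+|\nabla|)\Theta=|\nabla|^{-1}K(\p_t^2-\Delta)\rho=-|\nabla|\rho+|\nabla|^{-1}K(R-2\Delta\rho).
\]
Consequently,
\begin{equation}\label{eq:nf}
 Q(u,u)=\Theta-e^{it|\nabla|}\Theta(0)-|\nabla|^{-1}K\,\cJ(R-2\Delta\rho).
\end{equation}
There is no singularity at frequency zero, because $R-2\Delta\rho$ is a divergence.

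We claim that the right-hand side of \eqref{eq:nf} is a continuous polynomial map of $(v,u)\in W^m\times X^s$ into $L^\infty_tH^\ell$. Note that $s+1-\ell\ge0$ and $2s-\ell\ge\ka$, and that both are equalities only at the excluded point $(\frac d2,\frac d2+1)$. There are three kinds of terms.

\textbf{Boundary terms.} The triple $(s,s-1,2-\ell)$ is $\frac d2$-admissible. By \eqref{eq:P1}, $\rho$ and $\mathbf p$ are bounded in $L^\infty_tH^{\ell-2}$, so $\Theta$ is bounded in $L^\infty_tH^\ell$.

\textbf{Quadratic terms.} The triple $(2-\ell,s-1,s-1)$ is good, and $u,\p_ju\in X^{s-1}$. By Corollary \ref{cor:W}, $\cJ(\p_ju\,\p_k\bar u)$ and $\cJ\rho$ are bounded in $Y^{\ell-1}$. The operator $|\nabla|^{-1}K\p_j\p_k$ gains the missing derivative.

\textbf{The cubic term.} For $\theta\in\{s-1-2\eta,\ s-1-3\eta\}$, the triple $(\theta,\eta-\theta,s)$ is $\ka$-admissible: its pairwise sums are non-negative and its total is $s+\eta>\ka$. By \eqref{eq:P2}, multiplication by an element of $B^s_{2^*}$ maps $H^\theta$ to $H^{\theta-\eta}$. Apply this twice, starting from $\nabla v\in H^{s-1-2\eta}$. Since $s-1-4\eta=\ell-2$, we get
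\[
 \|\bar uu\nabla v\|_{L^1_tH^{\ell-2}}\lesssim\|u\|_{L^2_tB^s_{2^*}}^2\|v\|_{L^\infty_tH^m}.
\]
The operator $|\nabla|^{-1}K\nabla\cdot{}$ gains two derivatives.

The same bounds hold with two different functions in place of $u$ and $\bar u$, so the claim follows. By Theorem \ref{thm:model}, the right-hand side of \eqref{eq:nf} is a real-analytic function of $(v,f)\in W^m\times H^s$ with values in $L^\infty_tH^\ell$. The left-hand side is continuous with values in $Y^m$. Hence \eqref{eq:nf} extends by density to all real $v\in W^m$ and all $f\in H^s$. For band-limited pairs, $Q(u,u)$ belongs to $Y^\ell$ by Corollary \ref{cor:W}. As $Y^\ell$ is closed in $L^\infty_tH^\ell$, this holds for all pairs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pers}}\label{sub:pers}
Write $v=\Re V$. Each step below expresses $u$ or $V$, in a better space, as a real-analytic function of the data and of quantities already controlled. The statement on analytic dependence thus follows together with the regularity.

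Let $k_*=\min\{\ell,s-\frac12\}\ge\ell_0$. Suppose that $V\in Y_0^k$ and $\ell_0\le k<k'\le\min\{k+\frac14,k_*\}$. Then $v\in W^k$ by Lemma \ref{lem:pot}, so $u\in X^{k'+1/2}$ by Theorem \ref{thm:model}. The triple $(-k',k'+\frac12,k'+\frac12)$ is good, so Corollary \ref{cor:W} and \eqref{eq:fp} give $V\in Y_0^{k'}$. After finitely many steps, $V\in Y_0^{k_*}$.

\textbf{Case 1: $s\ge\ell+\frac12$.} We already have $V\in Y_0^\ell$. If $s<\ell+1$, Theorem \ref{thm:model} gives $u\in X^s$.

If $s\ge\ell+1$, choose $\delta$ as in Subsection \ref{sub:S} with $s\le\ell+2-3\delta$. This is possible because $(s,\ell)\ne(\frac d2,\frac d2-2)$. Theorem \ref{thm:model} gives $u\in X^\sigma$ for $\sigma=\ell+1-\delta$. The triple $(\sigma,\sigma,2\delta-\ell)$ is $\frac d2$-admissible. By \eqref{eq:P1}, $|u|^2$ lies in $L^\infty_tH^{\ell-2\delta}$, where it is the limit of the band-limited functions $|u_{\le\Lambda}|^2$. Since \eqref{eq:fp} implies
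\[
 \p_t^2v=\Delta v+\one_I\Delta|u|^2,
\]
we have $v\in Z$. Proposition \ref{prop:S} gives $u\in E^s$.

\textbf{Case 2: $s<\ell+\frac12$.} Now $V\in Y_0^{s-1/2}$, so $u\in X^s$ by Theorem \ref{thm:model}. If $\ell<s$, the triple $(-\ell,s,s)$ is good, and $V\in Y^\ell$ by Corollary \ref{cor:W} and \eqref{eq:fp}.

If $\ell\ge s$, the same argument gives $V\in Y_0^m$, with $m$ as in \eqref{eq:m}. Then $v\in W^m$, and Proposition \ref{prop:W} and \eqref{eq:fp} give $V\in Y^\ell$. \qed

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:local}}
For (i), apply Theorem \ref{thm:end} to the given data, and then Theorem \ref{thm:pers} on the open set $\cO\cap(H^s\times H^\ell)$. The last assertion of (i) also follows from Theorem \ref{thm:pers}, because every solution on a compact interval gives a solution of \eqref{eq:fp}.

We turn to (ii). Write $f_S=e^{it\Delta}f$ and $g_W=e^{it|\nabla|}g$. For band-limited $f,g\in L^2$, Theorems \ref{thm:end} and \ref{thm:pers} show that the solution with data $\epsilon(f,g)$ is global and analytic in $\epsilon$ near $0$. Its $\epsilon^2$ coefficient is $\big(\cI_0((\Re g_W)f_S),\,Q(f_S,f_S)\big)$. Suppose that the time $t$ flow map has a $C^2$ extension. Then this quadratic expression is bounded on $H^s\times H^\ell$ at time $t$. By polarisation,
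\begin{equation}\label{eq:C2}
 \|\cI_0((\Re g_W)f_S)(t)\|_{H^s}\lesssim\|g\|_{H^\ell}\|f\|_{H^s},\qquad
 \|Q(h_S,f_S)(t)\|_{H^\ell}\lesssim\|h\|_{H^s}\|f\|_{H^s}.
\end{equation}
We show that \eqref{eq:C2} implies \eqref{eq:range}.

Let $\chi\ge0$ be smooth, supported in $|\xi-e_1|\le\frac14$, and equal to $1$ on $|\xi-e_1|\le\frac18$. For large $\la$ put
\[
 \hat h(\xi)=\chi(\xi/\la),\qquad \hat f(\zeta)=\lr{\zeta}^{-2s}\one_{\{|\zeta|\le\la/16\}},\qquad N_\la^2=\int\hat f(\zeta)\,d\zeta .
\]
Then $\|f\|_{H^s}\approx N_\la$, and $\|h\|_{H^\sigma}\approx\la^{\sigma+d/2}$ for every $\sigma$. With $\Omega=|\xi|^2-|\zeta|^2+|\xi-\zeta|$ and a constant $c_d>0$,
\[
 M:=\int_0^t\int h_Wf_S\overline{h_S}\,dx\,dt'
 =c_d\iint\frac{e^{it\Omega}-1}{i\Omega}\,\hat h(\xi-\zeta)\hat h(\xi)\hat f(\zeta)\,d\xi\,d\zeta .
\]
On the support of the integrand, $\Omega\approx\la^2$, $\p_{\xi_1}\Omega\approx\la$ and $|\p_{\xi_1}^2\Omega|\lesssim1$. The term coming from $-1$ has an integrand of constant phase, and its size is $\approx\la^{d-2}N_\la^2$. One integration by parts in $\xi_1$ shows that the term coming from $e^{it\Omega}$ is $O(|t|^{-1}\la^{d-4}N_\la^2)$. Hence $|M|\approx\la^{d-2}N_\la^2$ for large $\la$.

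On the other hand, the Fourier supports give
\[
 \lr{\cI_0((\Re h_W)f_S)(t),h_S(t)}=-\tfrac i2M,\qquad
 \lr{Q(h_S,f_S)(t),|\nabla|^{-1}h_W(t)}=\tfrac i2\overline M .
\]
By \eqref{eq:C2}, $|M|\lesssim\la^{d+\ell-s}N_\la$ and $|M|\lesssim\la^{d+s-\ell-1}N_\la$. Therefore
\[
 N_\la\lesssim\min\{\la^{\ell+2-s},\la^{s+1-\ell}\}\qquad\text{as }\la\to\infty .
\]
There are three cases.
\begin{itemize}
\item If $s<\frac d2$, then $N_\la\approx\la^{d/2-s}$, so $\ell\ge\frac d2-2$ and $2s-\ell\ge\frac d2-1$.
\item If $s=\frac d2$, then $N_\la\approx(\log\la)^{1/2}$, so $\frac d2-2<\ell<\frac d2+1$.
\item If $s>\frac d2$, then $N_\la\approx1$, so $\ell-1\le s\le\ell+2$.
\end{itemize}
In each case the remaining conditions of \eqref{eq:range} follow automatically. \qed

\subsection{Proof of Theorem \ref{thm:global}}
Apply Theorem \ref{thm:end} with $(f_*,g_*)=(0,g_0-ig_1)$ and $I=\R$. For some $\epsilon>0$, the set $\cO$ contains every $(f,g_*)$ with $\|f\|_{H^{s_0}}\le\epsilon$. For such $f$ we obtain a unique global solution, and
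\[
 u\in X^{s_0}\subset L^2_tB^{s_0}_{2^*}\subset L^2_tW^{s_0,2^*}_x .
\]
By Theorem \ref{thm:pers}, the map $(f,g)\mapsto(u,V)$ is real-analytic from $\cO\cap(H^s\times H^\ell)$ to $E^s\times Y^\ell$. By the definition of these spaces, the solution is continuous in $H^s\times H^\ell$, and $(e^{-it\Delta}u,e^{-it|\nabla|}V)$ converges in $H^s\times H^\ell$ as $t\to\pm\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BGHN} I.~Bejenaru, Z.~Guo, S.~Herr and K.~Nakanishi, \emph{Well-posedness and scattering for the Zakharov system in four dimensions}, Anal. PDE \textbf{8} (2015), 2029--2055.

\bibitem{BC} J.~Bourgain and J.~Colliander, \emph{On wellposedness of the Zakharov system}, Internat. Math. Res. Notices (1996), no.~11, 515--546.

\bibitem{CHN} T.~Candy, S.~Herr and K.~Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, J. Eur. Math. Soc. \textbf{25} (2023), 3177--3228; corrected version at arXiv:1912.05820.

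\bibitem{CHN2} T.~Candy, S.~Herr and K.~Nakanishi, \emph{Global wellposedness for the energy-critical Zakharov system below the ground state}, Adv. Math. \textbf{384} (2021), 107746.

\bibitem{CN} T.~Candy and K.~Nakanishi, \emph{Scattering for the 4D Zakharov system below the ground state}, arXiv:2606.19634.

\bibitem{D} K.~Deimling, \emph{Nonlinear functional analysis}, Springer, Berlin, 1985.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi and G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{G} R.~T.~Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18} (1977), 1794--1797.

\bibitem{GN1} Z.~Guo and K.~Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. IMRN (2014), no.~9, 2327--2342.

\bibitem{GN2} Z.~Guo and K.~Nakanishi, \emph{The Zakharov system in 4D radial energy space below the ground state}, Amer. J. Math. \textbf{143} (2021), 1527--1600.

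\bibitem{HTZ} X.~Hu, L.~Tu and Y.~Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations (II)}, arXiv:2507.01317.

\bibitem{KaTs} I.~Kato and K.~Tsugawa, \emph{Scattering and well-posedness for the Zakharov system at a critical space in four and more spatial dimensions}, Differential Integral Equations \textbf{30} (2017), 763--794.

\bibitem{K} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{MN} N.~Masmoudi and K.~Nakanishi, \emph{Uniqueness of solutions for Zakharov systems}, Funkcial. Ekvac. \textbf{52} (2009), 233--253.

\bibitem{OT} T.~Ozawa and Y.~Tsutsumi, \emph{Existence and smoothing effect of solutions for the Zakharov equations}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 329--361.

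\bibitem{SZZ} M.~Spitz, D.~Zhang and Z.~Zhao, \emph{The stochastic Zakharov system in dimension $d\ge4$: Local well-posedness and regularization by noise for scattering}, arXiv:2604.11787.

\bibitem{Y} K.~Yajima, \emph{Existence of solutions for Schr\"odinger evolution equations}, Comm. Math. Phys. \textbf{110} (1987), 415--426.

\bibitem{Z} V.~E.~Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP \textbf{35} (1972), 908--914.

\end{thebibliography}
\end{document}
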